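# The algebraic numbers that are roots of independence polynomials

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

The *independence polynomial* of a finite simple graph $G$ is $I(G,x)=\sum_k i_kx^k$, where $i_k$ counts the sets of $k$ pairwise non-adjacent vertices. This note determines which complex numbers are roots of such polynomials and, more generally, which integer polynomials divide one.

Two restrictions are evident. The constant term is $1$, so the reciprocal of a root is an algebraic integer. The coefficients are nonnegative, so no conjugate of a root is a positive real number. We show that there are no others, and that the cofactor can be taken to have only rational roots.

**Theorem.** *Let $f\in\mathbb Z[x]$ have constant term $1$ and no positive real root. Then for some $N$ and all sufficiently large integers $K$,*
$$(1+x)^N(1+Kx)\,f(x)$$
*is the independence polynomial of a connected graph.*

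The graphs are joins of disjoint unions of cliques. For $f=1+x^2$, for instance, join the seven graphs listed below, where $lK_b$ denotes $l$ disjoint copies of the complete graph $K_b$.

| | $4K_5$ | $3K_5$ | $3K_1$ | $2K_{19}$ | $2K_6$ | $2K_1$ | $K_{536}$ | join |
|---|---|---|---|---|---|---|---|---|
| $i_1$ | 20 | 15 | 3 | 38 | 12 | 2 | 536 | 626 |
| $i_2$ | 150 | 75 | 3 | 361 | 36 | 1 | | 626 |
| $i_3$ | 500 | 125 | 1 | | | | | 626 |
| $i_4$ | 625 | | | | | | | 625 |

The last column lists the nonconstant coefficients of $(1+x)(1+625x)(1+x^2)$.

The characterization is stated in §1 and proved, by elementary means, in §2. In §3 we use the construction to describe the splitting fields and the values of independence polynomials, and the poles of growth series of right-angled Coxeter groups. In §4 we prove that deciding whether $I(G,\alpha)=0$, for a fixed algebraic $\alpha$, is either trivial or $\mathsf{C_=P}$-complete, with or without a bound on the degrees.

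Earlier work has mostly concerned the location of the roots. Brown, Hickman and Nowakowski [BHN] proved that they are dense in $\mathbb C$. The closest arithmetic result known to us is due to Brown and Cameron [BC], who constructed purely imaginary roots and determined which rational multiples of $\sqrt{-1}$ occur. Joins and unions are standard tools in this literature. For matching polynomials the corresponding question is settled by Salez's theorem [Sa] that every totally real algebraic integer is an eigenvalue of a tree. Cameron and Morgan [CM] raised questions of the same kind for chromatic polynomials. Oh [O] has recently used the condition of being an independence polynomial as an obstruction to realizing Salem polynomials as growth polynomials of right-angled Coxeter groups.

We do not characterize the roots of graphs of a *prescribed* maximum degree, since the degrees in our construction depend on $f$. Section 4 can be read directly after Lemma 2.4.

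## §1. Factors and roots

A *cograph* is a graph built from single vertices by disjoint unions and joins.

**Theorem 1.1.** *For $f\in\mathbb Z[x]$ with $f(0)=1$, the following are equivalent:*

1. *$f$ has no positive real root;*
2. *for some $N$ and all large integers $K$, the polynomial $(1+x)^N(1+Kx)f$ is the independence polynomial of a connected cograph;*
3. *$f$ divides the independence polynomial of a tree;*
4. *$f$ divides the independence polynomial of a graph.*

**Corollary 1.2.** *A complex number $\alpha$ is a root of an independence polynomial if and only if $\alpha\neq0$ and $1/\alpha$ is an algebraic integer with no positive real conjugate. Any finite set of such numbers occurs among the roots for a single tree, with multiplicities as large as desired.*

**Examples.** (1) The roots lying in an imaginary quadratic field are the reciprocals of its algebraic integers other than $0,1,2,\dots$. Every root of unity except $1$ is a root. The number $1-\sqrt2$ is not, although it is a negative unit.

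(2) The factor $1+Kx$ is needed. For a graph, $\binom{i_1}2-i_2$ is the number of edges. This expression in the coefficients of a polynomial with constant term $1$ is unchanged by multiplication by $1+x$, and it equals $-1$ for $f=1+x+x^2$. So $(1+x)^Nf$ is never an independence polynomial.

(3) The power of $1+x$ is needed too, since $(1+Kx)(1-x+x^2)$ has a negative coefficient for every $K\ge2$.

## §2. The construction

### §2.1. Joins of unions of cliques

The *join* $G\vee H$ is the disjoint union $G\sqcup H$ together with all edges between $G$ and $H$.

**Lemma 2.1.** *We have $I(G\sqcup H)=I(G)I(H)$ and $I(G\vee H)=I(G)+I(H)-1$. In particular, $I(lK_b,x)=(1+bx)^l$.*

*Proof.* An independent set of the union is a pair of independent sets. A nonempty independent set of the join lies in exactly one of the two graphs. ∎

By the Kruskal–Katona theorem, every graph satisfies $i_k\ge i_{k+1}^{\,k/(k+1)}$. Up to a constant factor, these inequalities are also sufficient.

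**Proposition 2.2.** *Let $d\ge2$, and let $a_1,\dots,a_d$ be positive integers with*
$$a_k\ge d^2\,4^d\,a_{k+1}^{\,k/(k+1)}\qquad(1\le k<d).$$
*Then $1+a_1x+\dots+a_dx^d$ is the independence polynomial of a connected cograph.*

*Proof.* Given positive integers $m$ and $l$, write $m=b_0^l+b_1^l+\cdots$ greedily, subtracting the largest possible $l$-th power at each step. Since $\lfloor u\rfloor\ge u/2$ for $u\ge1$, each step multiplies the remainder by at most $\rho=1-2^{-l}$. Hence $b_i\le(\rho^im)^{1/l}$. Bernoulli's inequality gives $\rho^{1/l}\le1-2^{-l}/l$, so for $k\ge1$
$$\sum_i b_i^k\le m^{k/l}\sum_{i\ge0}\rho^{i/l}\le l\,2^l\,m^{k/l}.$$
Let $J(l,m)$ be the join of the graphs $lK_{b_i}$. By Lemma 2.1, its independence polynomial has degree $l$ and leading coefficient $m$. For $1\le k<l$, its coefficient of $x^k$ is
$$\binom lk\sum_i b_i^k\le l\,4^l\,m^{k/l}.\tag{$*$}$$

We choose integers $m_d,m_{d-1},\dots,m_1$ in turn, with $0<m_k\le a_k$. Put $m_d=a_d$. If $m_l$ has been chosen for all $l>k$, let $s_k$ be the sum of the coefficients of $x^k$ in the polynomials $I(J(l,m_l))$ with $l>k$.

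The hypothesis implies that the sequence $a_l^{1/l}$ is decreasing. Thus $m_l^{k/l}\le a_{k+1}^{k/(k+1)}$ for $l>k$, and $(*)$ gives
$$0\le s_k\le(d-1)\,d\,4^d\,a_{k+1}^{\,k/(k+1)}<a_k.$$
We may therefore put $m_k=a_k-s_k$.

By Lemma 2.1, the cograph $J(1,m_1)\vee\dots\vee J(d,m_d)$ has $m_k+s_k=a_k$ independent sets of size $k$ for each $k\le d$ (with $s_d=0$), and no larger ones. It is connected, being a join of at least two nonempty graphs. ∎

**Theorem 2.3.** *Let $B\in\mathbb Z[x]$ have degree $d-1\ge1$, with all $d$ coefficients positive. Let $h\in\mathbb Z[x]$ satisfy $h(0)=1$ and $\deg h\le d$. Then $h+KxB$ is the independence polynomial of a connected cograph for all large integers $K$.*

*Proof.* There is a constant $c$ such that, for large $K$, the coefficients of $x,\dots,x^d$ all lie between $K/2$ and $cK$. Proposition 2.2 applies as soon as $K/2\ge d^24^d(cK)^{(d-1)/d}$. ∎

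To supply $B$ we use the classical theorem of Poincaré and Pólya ([HLP], §2.24):

*If $g\in\mathbb R[x]$ is positive on $[0,\infty)$, then for all large $N$ every coefficient of $(1+x)^Ng$, from the constant term to the leading one, is positive.*

### §2.2. Passing to trees

The next lemma is known. The tree is the self-avoiding walk tree of Scott–Sokal [SS] and Weitz [W], modelled on Godsil's path tree for matchings, and the divisibility is due to Bencs [B]. We include a proof.

**Lemma 2.4.** *Let $v$ be a vertex of a connected graph $G$ of maximum degree at most $\Delta$. There are a tree $T$ of maximum degree at most $\Delta$, a vertex $t$ of $T$ with the same degree as $v$, and $P\in\mathbb Z[x]$ such that*
$$I(T)=P\cdot I(G),\qquad I(T-t)=P\cdot I(G-v).$$

*Proof.* We use induction on the number of vertices, the case of one vertex being clear. Let $u_1,\dots,u_s$ be the neighbors of $v$, and put $G_i=G-\{v,u_1,\dots,u_{i-1}\}$ for $1\le i\le s+1$. Sorting independent sets according to whether they contain $v$ gives
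$$I(G)=I(G_1)+x\,I(G_{s+1}).$$

Let $C_i$ be the component of $u_i$ in $G_i$, and let $T_i,t_i,P_i$ be given by induction for $(C_i,u_i)$. Form $T$ by joining a new vertex $t$ to each $t_i$. Since $u_i$ has degree at most $\Delta-1$ in $C_i$, the degree conditions hold. Moreover,
$$\frac{I(T)}{I(T-t)}=1+x\prod_i\frac{I(C_i-u_i)}{I(C_i)}=1+x\prod_i\frac{I(G_{i+1})}{I(G_i)}=\frac{I(G)}{I(G-v)}.$$

It remains to show that $I(G-v)$ divides $I(T-t)=\prod_iP_i\,I(C_i)$. Every component of $G-v$ contains a neighbor of $v$. If $u_i$ is the first such neighbor, that component is $C_i$. Distinct components give distinct indices, so the divisibility follows. ∎

*Proof of Theorem 1.1.* Assume (1). Then $f$ is positive on $[0,\infty)$, so $B=(1+x)^Nf$ has positive coefficients for some $N\ge1$. Theorem 2.3 with $h=B$ gives (2). Lemma 2.4 gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial. Finally, (4) implies (1) because $I(G,x)\ge1$ for $x\ge0$. ∎

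*Proof of Corollary 1.2.* If $I(G,\alpha)=0$, then $\alpha\ne0$, and $1/\alpha$ is a root of the monic integer polynomial obtained by reversing the coefficients of $I(G)$. That polynomial has no positive root.

Conversely, reversing the minimal polynomial of $1/\alpha$ gives a polynomial with constant term $1$ that vanishes at $\alpha$ and has no positive root. Apply Theorem 1.1 to a product of powers of such polynomials. ∎

## §3. Splitting fields, values, growth series

Since the cofactor in Theorem 1.1(2) splits over $\mathbb Q$, the splitting field can be prescribed exactly.

**Corollary 3.1.** *Every finite Galois extension $E$ of $\mathbb Q$ is the splitting field of the independence polynomial of a connected cograph.*

*Proof.* Write $E=\mathbb Q(\theta)$ with $\theta$ an algebraic integer. After adding a large integer to $\theta$, we may assume that all its real conjugates are positive. Apply Theorem 1.1 to $f=\prod(1+\theta'x)$, where $\theta'$ runs over the conjugates of $\theta$. ∎

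Varying $h$ in Theorem 2.3 produces values other than zero.

**Corollary 3.2.** *If $\alpha\ne0$ is algebraic and has no positive real conjugate, then*
$$\{I(G,\alpha):G\text{ a graph}\}=1+\alpha\,\mathbb Z[\alpha].$$

*Proof.* The left side is clearly contained in the right. Let $g\in\mathbb Z[x]$ be an irreducible polynomial vanishing at $\alpha$, with $g(0)>0$. It is positive on $[0,\infty)$. Given $h\in1+x\mathbb Z[x]$, choose $N\ge\max(1,\deg h)$ so that $B=(1+x)^Ng$ has positive coefficients. The graph given by Theorem 2.3 has $I(G,\alpha)=h(\alpha)$. ∎

The right-angled Coxeter group attached to $G$ has one generating involution for each vertex, and two generators commute when their vertices are non-adjacent. Its growth series in these generators is the rational function
$$W_G(t)=\frac1{I\bigl(G,\,-t/(1+t)\bigr)}$$
([D], Chapter 17).

**Corollary 3.3.** *A nonzero complex number $\beta$ is the reciprocal of a pole of the growth series of a right-angled Coxeter group if and only if it is an algebraic integer with no conjugate in $(-\infty,-1]$.*

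*Proof.* The formula shows that $t=-1$ is never a pole. For $\beta\ne-1$, it shows that $1/\beta$ is a pole of $W_G$ exactly when $1/(-1-\beta)$ is a root of $I(G)$. Now use Corollary 1.2. ∎

## §4. Deciding whether the polynomial vanishes

For graphs of bounded degree, Bezáková, Galanis, Goldberg and Štefankovič [BGGS] proved hardness of *approximating* $I(G,\alpha)$ on large regions of the plane. De Boer, Buys, Guerini, Peters and Regts [dB] related this hardness to the closure of the set of roots. We consider exact vanishing.

A $\mathsf{GapP}$ function is a difference of two $\#\mathsf P$ functions, and $\mathsf{C_=P}$ is the class of zero sets of $\mathsf{GapP}$ functions. The class $\mathsf{GapP}$ contains the integer-valued polynomial-time functions, and it is closed under uniform sums and products of polynomially many terms [FFK].

**Theorem 4.1.** *Fix an algebraic number $\alpha$ and $\Delta\in\{3,4,\dots,\infty\}$. Suppose that $\alpha$ is a root for some graph of maximum degree at most $\Delta$. Then deciding whether $I(G,\alpha)=0$, for $G$ of maximum degree at most $\Delta$, is $\mathsf{C_=P}$-complete under polynomial-time many-one reductions.*

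*Proof.* *Membership.* Choose an integer $D>0$ such that $\theta=D\alpha$ is an algebraic integer, of degree $e$ say. For $k\le n$, the coordinates of $D^n\alpha^k$ in the basis $1,\theta,\dots,\theta^{e-1}$ are integers computable in time polynomial in $n$. So for $G$ with $n$ vertices, the coordinates of $D^nI(G,\alpha)$ are $\mathsf{GapP}$ functions of $G$. The sum of their squares is a $\mathsf{GapP}$ function with the required zero set.

*Vertices of weight $-1$.* For a graph with weighted vertices, let $Z$ be the sum over independent sets of the product of the weights. By Lemma 2.4, some tree $T$ of maximum degree at most $\Delta$ has $I(T,\alpha)=0$. Choose one with the fewest vertices, and let $t$ be a vertex of degree at most $1$ in it. Then $c=I(T-t,\alpha)\ne0$, and the independent sets containing $t$ contribute $-c$ to $I(T,\alpha)$.

Gluing a copy of $T$ along $t$ to a vertex of weight $\alpha$ therefore has the same effect on $Z$ as changing that weight to $-1$ and multiplying by $c$. It raises the degree of that vertex by at most one. So it suffices to prove hardness for weighted graphs in which each vertex has either weight $\alpha$ and degree at most $3$, or weight $-1$ and degree $2$.

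*Links.* We connect two vertices of weight $\alpha$ by paths whose inner vertices are new and have weight $-1$. Summing over the inner vertices gives the following factors, according to how many endpoints lie in the independent set.

| link | inner vertices | neither | one | both |
|---|---|---|---|---|
| $L_0$ | 0 | $1$ | $1$ | $0$ |
| $L_1$ | 1 | $0$ | $1$ | $1$ |
| $L_2$ | 2 | $-1$ | $0$ | $1$ |

*Variables.* Represent a Boolean variable $y$ by two rows of $m\ge3$ vertices of weight $\alpha$, one row for each of the literals $y$ and $\bar y$. Connect consecutive vertices in each row by $L_2$. Connect the two rows by one link $L_0$ and one link $L_1$, using different endpoints.

After summing over inner vertices, a term is nonzero only if one row is fully occupied and the other is empty. We regard the literal of the occupied row as true. Both states have weight $(-1)^{m-1}\alpha^m$.

To make the variable *signed*, add a link $L_2$ between the two ends of the row $\bar y$. This multiplies the weight by $-1$ exactly when $y$ is true. Each vertex lies on at most two links within its row, so it has room for one link leaving the row.

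*Reduction.* Let $g\in\mathsf{GapP}$. The parsimonious form of the Cook–Levin theorem turns an input $w$, in polynomial time, into a formula $\varphi$ in conjunctive normal form with a distinguished variable $z$, such that
$$g(w)=\sum_{\sigma\text{ satisfying }\varphi}(-1)^{\sigma(z)}.$$

Represent the variables of $\varphi$ as above, with only $z$ signed. For each clause add a new signed variable $s$, and connect the row $s$ by a link $L_0$ to the row of each literal in the clause. Choose $m$, linear in the length of $\varphi$, so that all links between rows can be given distinct endpoints.

Fix the values of the original variables. Apart from the common factor $(-1)^{m-1}\alpha^m$, summing over $s$ gives $1$ if its clause is satisfied, since $s$ must then be false. Otherwise it gives $1-1=0$. If there are $v$ variables in all, including those added for clauses, then
$$Z=\bigl((-1)^{m-1}\alpha^m\bigr)^v\,g(w).$$
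Since $\alpha\neq0$, this vanishes exactly when $g(w)=0$. ∎

Without a degree bound, Corollary 1.2 makes the dichotomy explicit.

**Corollary 4.2.** *Let $\alpha\ne0$ be algebraic. If $1/\alpha$ is an algebraic integer with no positive real conjugate, then deciding whether $I(G,\alpha)=0$ is $\mathsf{C_=P}$-complete. Otherwise the answer is always no.*

For finite $\Delta$ we know of no comparable description of the numbers satisfying the hypothesis of Theorem 4.1. Besides meeting the conditions of Corollary 1.2, such a number must have all its conjugates outside the zero-free regions for that degree, such as Shearer's disc $|x|\le(\Delta-1)^{\Delta-1}/\Delta^\Delta$ [SS].
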